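\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{Conj}{Right-Angled Weighted Atiyah Conjecture}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bq}{\mathbf q}
\newcommand{\LW}{L^2_{\bq}W}
\newcommand{\NW}{\mathcal N_{\bq}W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
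\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\ttau}{\tilde\tau}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\vr}{\varrho}

\title[The weighted Atiyah conjecture]{The weighted Atiyah conjecture for right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Weighted Atiyah Conjecture of Okun and Scott for all word
hyperbolic right-angled Coxeter groups, and we disprove it in general.
There is a right-angled Coxeter group for which the predicted formula holds
at the parameter $q$ if and only if $q$ is rational.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a right-angled Coxeter group with finite standard generating set
$S$, and let $\bq=(q_s)_{s\in S}$ be a tuple of positive real numbers. The
Hecke algebra with multiparameter $\bq$ can be identified with the group
algebra of $W$, in such a way that $\bq$ affects only the inner product
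\cite[Section~2]{OS}. Completion gives a Hilbert space $\LW$, a von Neumann
algebra $\NW$, and a dimension function $\dim_W^{\bq}$. A matrix $M$ over
$\bbC W$ thus determines a function
\[d_M(\bq)=\dim_W^{\bq}\ker M .\]
At $\bq=(1,\dots,1)$ the values of $d_M$ are the subject of the Strong Atiyah
Conjecture. This was proved for right-angled Coxeter groups by Linnell, Okun
and Schick \cite{LOS}, and it is now known for all Coxeter groups
\cite[Corollary~A.4]{HMV}.

The dependence on $\bq$ is less well understood. Davis, Dymara, Januszkiewicz
and Okun \cite{DDJO} asked whether weighted $L^2$-Betti numbers are piecewise
rational in $\bq$, and Okun and Scott \cite{OS} turned this question into an
algebraic conjecture. Let $\cS$ be the set of subsets of $S$ whose elements
commute pairwise, and put $p_s=1/(1+q_s)$. For $J\in\cS$ the growth
polynomial $W_J(\bq)$ is the reciprocal of $\prod_{s\in J}p_s$. We write
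$\Lambda_W$ for the group of functions $\sum_{J\in\cS}n_J/W_J(\bq)$ with
constant $n_J\in\bbZ$, and $\Lambda_W(\bq)$ for the group of their values at
$\bq$.

\begin{Conj}
For each matrix $M$ over $\bbZ W$, the function $d_M$ is piecewise an element
of $\Lambda_W$.
\end{Conj}

We take ``piecewise'' to mean that finitely many elements of $\Lambda_W$
suffice on each compact set of multiparameters. The main theorem of \cite{OS}
is that the conjecture holds for the infinite dihedral group. We extend this
to every word hyperbolic $W$.

\begin{ThmA}
Let $W$ be a word hyperbolic right-angled Coxeter group, and let $M$ be a
matrix over $\bbC W$. Every compact box of multiparameters is a finite union
of semialgebraic sets on each of which
\[\dim_W^{\bq}\ker M=\sum_{J\in\cS}\frac{n_J}{W_J(\bq)}\]
with constant integers $n_J$.
\end{ThmA}

This answers the question of \cite{DDJO} for these groups. Without
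hyperbolicity the conjecture is false, however one reads ``piecewise''. Let
\[F=\langle r,s,t\mid r^2=s^2=t^2=(st)^2=1\rangle
=\bbZ_2*(\bbZ_2\times\bbZ_2).\]

\begin{ThmB}
Let $W$ be the direct product $F^{32}$, and give all generators the same
parameter $q$.
\begin{enumerate}
\item If $q$ is rational, then $d_M(q)\in\Lambda_W(q)$ for every matrix $M$
over $\bbZ W$.
\item There is a finite set of matrices over $\bbZ W$ such that, for every
irrational $q>0$, one of them has $d_M(q)$ transcendental over $\bbQ(q)$.
\end{enumerate}
\end{ThmB}

Part (1) holds for every right-angled $W$ and every rational multiparameter.
The two parts together show that there is no interval on which the functions
in (2) are all rational, since such functions would have rational
coefficients. For a smaller example, take $W=F^4$ and let $q$ be the golden
ratio. Then $\Lambda_W(q)=\bbZ[q]$, but two kernel dimensions differ by
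$4q^{-14}/\sqrt5$ (Example~\ref{ex:golden}).

A right-angled Coxeter group is hyperbolic exactly when no special subgroup is
a product of two infinite special subgroups. The next result shows that
Theorem~A cannot be pushed very far.

\begin{ThmC}
If a special subgroup of $W$ is the product of two special subgroups, neither
of them virtually abelian, then the conjecture fails for $W$. Infinitely many
pieces accumulate at $\bq=(1,\dots,1)$.
\end{ThmC}

We do not settle the conjecture for the groups that lie between Theorems~A
and~C. Nor do we claim that our counterexamples arise as Betti numbers of
reflection actions.

The proofs go as follows. The projection onto $\ker M$ has Hilbert--Schmidt
commutator, relative to the stabilizer of a wall, with the projection onto
each half-space of $W$ (Lemma~\ref{lem:kernel}). We split $W$ along a
generator and express the trace of such a projection through two indices over
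smaller special subgroups (Lemma~\ref{lem:split}). Hyperbolicity enters
through a ping-pong estimate (Lemma~\ref{lem:pingpong}), which passes the
Hilbert--Schmidt bounds down to these subgroups. At the trivial group the
indices are bounded integers, and Theorem~A follows.

For Theorem~B we find, in a corner of the algebra of $F$, a chain of subspaces
that imitates the rotation of the circle by $1/(1+q)$. Comparing two such
chains in a tensor product gives an operator with Jordan blocks of unbounded
size (Proposition~\ref{prop:N}). Linear equations on tensor products of Jordan
blocks can test exponential relations among their sizes
(Lemma~\ref{lem:counter}). This realizes two lacunary series as dimensions,
and they cannot both be algebraic over $\bbQ(q)$.

\begin{Remark}
For free products, ranks of matrices in variables with atoms were studied by
Shlyakhtenko and Skoufranis \cite{SS} and by Arizmendi, C\'ebron, Speicher and
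Yin \cite{ACSY}. Lemma~\ref{lem:universal} is a case of a theorem of the
latter. For all right-angled groups, Raum and Skalski \cite{RS} showed that
$K_0$ of the reduced Hecke $C^*$-algebra is generated by projections of trace
$1/W_J(\bq)$. Kernel projections need not lie in that algebra, and by
Theorem~B their traces can behave differently. The dimension of one particular
kernel, the intersection of the fixed spaces of the generators, is known in
general; see \cite{DDJO,CJ}.

The proof of Theorem~A develops the Fredholm module of a tree \cite{JV}, which
Linnell \cite{L} used to prove the Atiyah Conjecture for free groups. Lacunary
series and computation were used to produce irrational kernel dimensions by
Austin \cite{A} and Grabowski \cite{Gr}, in groups with unbounded torsion. Our
chains of subspaces are modelled on the filtrations of Gelfand and Ponomarev
\cite{GP}, and the final transcendence argument is Gelfond's \cite{G}.
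\end{Remark}

\section{Right-angled Hecke algebras and rational parameters}

We use complex scalars and let matrices act on the left of column vectors. The
involution converts this to the convention of \cite{OS}. By
\cite[Sections~2 and~3]{OS}, $\bbC W$ has an orthonormal basis $\{\ttau_w\}$
with $\ttau_1=1$, with $\ttau_w\ttau_u=\ttau_{wu}$ whenever $|wu|=|w|+|u|$,
and with
\begin{equation}\label{eq:as}
a_s:=\frac{1+s}{2}=p_s+\sqrt{p_s(1-p_s)}\;\ttau_s .
\end{equation}
The trace is $\tr x=\langle x,1\rangle$, and $a_s$ is a projection of trace
$p_s$. Thus $\NW$ is a graph product of two-dimensional algebras in the sense
of \cite{CF}. For $T\subseteq S$ the special subgroup $W_T$ generates a copy
of $\NW_T$ with the same trace. We let $\lk(t)$ be the set of generators other
than $t$ that commute with $t$.

\begin{proposition}\label{prop:rational}
For every right-angled $W$ the functions $d_M$ are continuous. If $M$ has
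entries in $\bbZ W$ and all $q_s$ are rational, then
$d_M(\bq)\in\Lambda_W(\bq)$.
\end{proposition}

\begin{proof}
Let $G$ be a graph product of cyclic groups $C_s$ over the commutation graph
of $W$, and let $b_s\in\cN C_s$ be a projection of trace $p_s$. Then
$a_s\mapsto b_s$ defines a $*$-homomorphism $\bbC W\to\cN G$. It sends
$\ttau_s$ to an element of $\cN C_s$ of trace zero. By the normal form theorem
for graph products, it sends every $\ttau_w$ with $w\ne1$ to an element of
trace zero. So it preserves traces, and hence dimensions of kernels.

First take $C_s=\bbZ$, and choose $b_s$ increasing with $p_s$. Replacing $p_s$
by $p_s'$ changes $b_s$ by an operator of rank $|p_s-p_s'|$. It therefore
changes the image of $M$ by an operator of rank $O(|p_s-p_s'|)$, which proves
continuity.

If $p_s$ has reduced denominator $m_s$, take $C_s=\bbZ/m_s$. The $b_s$ then
have algebraic coefficients. The kernel of $G\to\prod C_s$ is the fundamental
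group of a compact cube complex, namely the set of points of
$\prod_s\operatorname{Cone}(C_s)$ whose coordinates outside the $C_s$ are
indexed by a member of $\cS$. This complex is special, so $G$ is virtually
cocompact special. By Schreve's theorem \cite{Sch} (see \cite{JZ} for complex
coefficients), kernel dimensions over such a group lie in the additive group
generated by the reciprocals of the orders of its finite subgroups. Each
finite subgroup of $G$ is conjugate into $\prod_{s\in J}C_s$ for some
$J\in\cS$. Finally,
$\prod_{s\in J}m_s^{-1}\in\prod_{s\in J}(\bbZ+\bbZ p_s)\subseteq
\Lambda_W(\bq)$.
\end{proof}

\section{Half-space projections on $\LW$}

Fix a separable Hilbert space $K$ and put $\cH=K\otimes\LW$. For
$Y\subseteq W$, let $1_Y$ be the projection onto the closed span of the spaces
$K\otimes\ttau_w$, $w\in Y$. We say that $w$ \emph{ends in} $t$ if $|wt|<|w|$,
and we put $\Pi_t=1_Y$ where $Y$ is the set of such $w$. If $s$ and $t$ do not
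commute, then $\Pi_s\Pi_t=0$.

For $T\subseteq S$, let $W^T$ be the set of elements that end in no letter of
$T$. Unique factorization $W=W^TW_T$ gives $\cH=K^T\otimes\LW_T$, where
$K^T=K\otimes\ell^2(W^T)$. The commutant of the right action of $W_T$ is
\[\cM_T=B(K^T)\,\overline\otimes\,\NW_T .\]
It has a semifinite trace $\Tr_T$, whose Hilbert--Schmidt norm is
\[\|x\|_T=\|x1_{W^T}\|_{\HS}=\|x^*\|_T .\]
We have $\Pi_t\in\cM_{\lk(t)}$. For $x\in\cM_T$ define
\[|x|_T=\|x\|_T+\sum_{t\in T}\|[\Pi_t,x]\|_{T\cap\lk(t)} .\]
These definitions are unchanged if we replace $(W,K)$ by $(W_T,K^T)$, which
will allow us to argue by induction.

\begin{lemma}\label{lem:kernel}
Let $M$ be a matrix over $\bbC W$ with $n$ columns, let $K=\bbC^n$, and let
$P\in\cM_S$ be the projection onto $\ker M$. Then $|P|_S$ is bounded
independently of $\bq$.
\end{lemma}

\begin{proof}
Replacing $M$ by $M^*M$, we may assume that $M$ is square. Clearly
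$\|P\|_S^2\le n$. Fix $t$, and measure ranks in $\cM_{\lk(t)}$. Left
multiplication by a generator $u$ preserves each plane spanned by $\ttau_w$
and $\ttau_{uw}$. Exactly one of $w$ and $uw$ ends in $t$ only if $u=t$ and
$w\in W_{\lk(t)\cup\{t\}}$. Hence $[\Pi_t,u]$ has rank at most $2n$. By the
Leibniz rule, the rank of $[M,\Pi_t]$ is bounded in terms of $M$ alone.

Now $M$ is injective on the range of $P^\perp=1-P$, and
$MP^\perp\Pi_tP=[M,\Pi_t]P$. So $P^\perp\Pi_tP$ also has bounded rank. It is a
contraction, so $\|P^\perp\Pi_tP\|_{\lk(t)}$ is bounded. Finally,
$[\Pi_t,P]=P^\perp\Pi_tP-(P^\perp\Pi_tP)^*$.
\end{proof}

For the rest of this section and the next, $W$ is word hyperbolic and $\bq$
lies in a fixed compact set $\Omega$. Let $Y_T$ be the set of products $wu$,
where $w\in W^T$ and $u$ is a product of distinct commuting elements of $T$.

\begin{lemma}\label{lem:pingpong}
Let $T,T'\subseteq S$ and $C=T\cap T'$. Then $W^C\subseteq Y_T\cup Y_{T'}$.
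Moreover, there is a constant $c=c(W,\Omega)$ such that for $x\in\cM_T$ and
$y\in\cM_{T'}$,
\begin{align}
\|x1_{Y_T}\|_{\HS}&\le c\|x\|_T,\label{eq:Y}\\
\|xy\|_C&\le c\bigl(\|x\|_T\|y\|+\|x\|\,\|y\|_{T'}\bigr).\label{eq:product}
\end{align}
\end{lemma}

\begin{proof}
Take a reduced word for $w\in W^C$. Give its positions the partial order
generated by declaring $i\prec j$ when $i<j$ and the letters at $i$ and $j$
are equal or do not commute. Let $U$ be the set of positions $i$ such that
every $j\succeq i$ carries a letter of $T$. Then $U$ spells the $W_T$-factor
of $w$. Define $U'$ in the same way from $T'$.

Both sets are closed upward, and they are disjoint because $w\in W^C$. So no
position in $U$ is comparable with one in $U'$. Thus the letters of $U$ differ
from, and commute with, those of $U'$. If both $U$ and $U'$ contained a
noncommuting pair of letters, $W$ would contain $\bbZ^2$. Hence
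$w\in Y_T\cup Y_{T'}$.

Only finitely many $u$ occur in the definition of $Y_T$. Right multiplication
by $\ttau_u$ commutes with $x$, and its norm is bounded on $\Omega$. This
gives \eqref{eq:Y}. For \eqref{eq:product}, let $\Theta=1_Y$ with
$Y=(Y_T\cap W^C)W_C$, so that $\Theta\in\cM_C$. By the first assertion and
\eqref{eq:Y},
\[\|x\Theta\|_C\le c\|x\|_T\quad\text{and}\quad
\|\Theta^\perp y\|_C=\|y^*\Theta^\perp\|_C\le c\|y\|_{T'}.\]
Now write $xy=x\Theta y+x\Theta^\perp y$.
\end{proof}

\section{Indices and kernels for hyperbolic groups}

For projections $P,Q\in\cM_T$ with $\|P-Q\|_T<\infty$, define
\[\ind_T(P,Q)=\Tr_T\bigl((P-Q)^3\bigr).\]
For positive $x,y\in\cM_T$, put $(x|y)_T=\|x^{1/2}y^{1/2}\|_T^2\in[0,\infty]$.
This pairing is symmetric and is additive in each variable. The following
facts are standard; compare \cite{ASS}.

\begin{lemma}\label{lem:index}
We have $\ind_T(P,Q)=(P|Q^\perp)_T-(P^\perp|Q)_T$ and
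$\ind_T(P,R)=\ind_T(P,Q)+\ind_T(Q,R)$. If $T=\emptyset$, the index is an
integer.
\end{lemma}

\begin{proof}
Let $D=P-Q$ and $D'=Q-R$. The first formula follows from $PD^2=PQ^\perp P$ and
$QD^2=QP^\perp Q$. The identities $D^2=D-QD-DQ$ and $D'^2=QD'+D'Q-D'$ give
$\Tr_T(D^2D'+DD'^2)=0$, which implies the second. Finally, $D$ anticommutes
with $1-P-Q$, whose square is $1-D^2$. So when $T=\emptyset$, the nonzero
eigenvalues of $D$ other than $\pm1$ cancel in pairs.
\end{proof}

Now let $P\in\cM_S$ and $e\in B(K)$ be projections with $|P-e|_S\le c_0$. We
write $X\lesssim1$ if $X$ is bounded in terms of $W$, $\Omega$ and $c_0$. Fix
$s\in S$, and abbreviate
\[S'=S\setminus\{s\},\qquad L=\lk(s),\qquad \Pi=\Pi_s,\qquad p=p_s .\]
Let $\rho\in\cM_L$ be right multiplication by $a_s$. By \eqref{eq:as}, $\rho$
has rank one on each plane spanned by $\ttau_w$ and $\ttau_{ws}$, and
$\Pi\rho\Pi=(1-p)\Pi$. Thus $(1-p)^{-1/2}\rho\Pi$ is a partial isometry from
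$\Pi$ to $\rho$. Likewise $p^{-1/2}\rho^\perp\Pi$ is a partial isometry from
$\Pi$ to $\rho^\perp$. Since $P$ commutes with $\rho$, the operators
\[P_+=(1-p)^{-1}\Pi P\rho\Pi\qquad\text{and}\qquad
P_-=p^{-1}\Pi P\rho^\perp\Pi\]
are projections in $\Pi\cM_L\Pi$, and $(1-p)P_++pP_-=\Pi P\Pi$.

The set of elements ending in $s$ is $W^+=(W^{S'}\setminus\{1\})W_L$. Hence
the inclusion $\NW_L\subseteq\NW_{S'}$ induces a trace-preserving embedding
$\iota\colon\Pi\cM_L\Pi\to\cM_{S'}$. The operator $\iota(y)$ agrees with $y$
on $\Pi\cH$, and $\iota(\Pi)=1-1_{W_{S'}}$. In particular,
\begin{equation}\label{eq:iota}
\iota(y)1_{W^{S'}}=y1_{W^L}.
\end{equation}
Define projections $Q_\pm=e1_{W_{S'}}+\iota(P_\pm)$ in $\cM_{S'}$.

\begin{lemma}\label{lem:split}
We have $\|P-Q_\pm\|_{S'}\lesssim1$ and $\|P_+-P_-\|_L\lesssim1$, and
\[\ind_S(P,e)=\ind_{S'}(P,Q_+)+p\,\ind_L(P_+,P_-).\]
\end{lemma}

\begin{proof}
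Since $\|[\Pi,P]\|_L\le c_0$, the identity
\[(P-P_+)\Pi=\Pi^\perp P\Pi-(1-p)^{-1}\Pi P\Pi^\perp\rho\Pi\]
and its analogue for $P_-$ give $\|(P-P_\pm)\Pi\|_L\lesssim1$. This bounds
$\|P_+-P_-\|_L$. It also bounds $\|P-Q_\pm\|_{S'}$, because
\[(P-Q_\pm)1_{W^{S'}}=(P-e)1_{\{1\}}+(P-P_\pm)\Pi1_{W^L}.\]

Put $X=\Pi P\Pi$ and $\bar Q=(1-p)Q_++pQ_-$. Then
\[\bar Q=e1_{W_{S'}}+\iota(X)\qquad\text{and}\qquad
1-\bar Q=e^\perp1_{W_{S'}}+\iota(\Pi-X).\]
By \eqref{eq:iota}, $(x|\iota(y))_{S'}=(\Pi x\Pi|y)_L$ for positive
$x\in\cM_S$ and $y\in\Pi\cM_L\Pi$. Therefore
\begin{align*}
(P|1-\bar Q)_{S'}&=(P|e^\perp)_S+(X|\Pi-X)_L,\\
(P^\perp|\bar Q)_{S'}&=(P^\perp|e)_S+(\Pi-X|X)_L .
\end{align*}
The left sides are finite. Subtracting, and using Lemma~\ref{lem:index}, we
get
\[(1-p)\ind_{S'}(P,Q_+)+p\,\ind_{S'}(P,Q_-)=\ind_S(P,e).\]
The formula now follows from additivity of the index and the equality
$\ind_{S'}(Q_+,Q_-)=\ind_L(P_+,P_-)$.
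\end{proof}

Call a pair of projections $(R,R')$ in $\cM_T$ \emph{controlled} if $D=R-R'$
satisfies
\[|D|_T\lesssim1\qquad\text{and}\qquad
\|[\Pi_t,R]D\|_{T\cap\lk(t)}\lesssim1\quad\text{for all }t\in T.\]

\begin{lemma}\label{lem:control}
The pairs $(P,Q_+)$ in $\cM_{S'}$ and $(P_+,P_-)$ in $\cM_L$ are controlled.
\end{lemma}

\begin{proof}
Let $t\in S'$. If $t\notin L$, then $[\Pi_t,P_\pm]=0$. If $t\in L$, then
\begin{equation}\label{eq:comm}
[\Pi_t,P_+]=(1-p)^{-1}\Pi\rho\,[\Pi_t,P]\,\Pi,
\end{equation}
and similarly for $P_-$. Since $\|[\Pi_t,P]\|_{\lk(t)}\le c_0$, inequality
\eqref{eq:Y} gives
\begin{equation}\label{eq:three}
\|[\Pi_t,R]1_{Y_{\lk(t)}}\|_{\HS}\lesssim1\qquad\text{for }R=P,\ P_+,\ P_-.
\end{equation}

We claim that for $C=S'\cap\lk(t)$,
\begin{equation}\label{eq:induced}
[\Pi_t,Q_+]1_{W^C}=[\Pi_t,P_+]1_{W^C}.
\end{equation}
The group $W$ is the disjoint union of $W_{S'}$ and the sets $W^+v$, where
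$v\in W_{S'}$ begins with no letter of $L$. Both commutators preserve the
corresponding summands of $\cH$, and both vanish on the first summand. If
$v\notin W_C$, then $\Pi_t$ is a scalar on the summand for $W^+v$, so both
vanish there. If $1\ne v\in W_C$, then $W^+v$ is disjoint from $W^C$. If
$v=1$, the commutators agree. This proves the claim.

Now let $D\in\cM_T$ be the difference of either pair, let $t\in T$, and put
$C=T\cap\lk(t)$. By Lemma~\ref{lem:split}, $\|D\|_T\lesssim1$. By
Lemma~\ref{lem:pingpong},
\[\|[\Pi_t,D]\|_C\le 2\|D1_{Y_T}\|_{\HS}
+\|[\Pi_t,D]1_{W^C\cap Y_{\lk(t)}}\|_{\HS}.\]
The first term is bounded by \eqref{eq:Y}, and the second by \eqref{eq:three}
and \eqref{eq:induced}. Finally, \eqref{eq:product} gives
$\|[\Pi_t,P]D\|_C\lesssim1$. This is the remaining condition for the first
pair, and by \eqref{eq:comm} it implies the remaining condition for the
second.
\end{proof}

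\begin{proposition}\label{prop:finite}
Given $W$, $\Omega$ and $c_0$, there is a finite subset of $\Lambda_W$ with
the following property. For all $\bq\in\Omega$, all $K$, and all projections
$P\in\cM_S$ and $e\in B(K)$ with $|P-e|_S\le c_0$, the number $\ind_S(P,e)$ is
the value at $\bq$ of a member of this subset.
\end{proposition}

\begin{proof}
We use induction on $|S|$. If $S=\emptyset$, the index is an integer of
absolute value at most $c_0^2$. Otherwise, let $(R,R')$ be one of the two
controlled pairs above, lying in $\cM_T$, and let $D=R-R'$. The self-adjoint
unitary
\[U=\begin{pmatrix}R&R^\perp\\R^\perp&R\end{pmatrix}\]
conjugates $R\oplus R^\perp$ to the constant projection $e'=1\oplus0$ in
$B(K^T\oplus K^T)$. It conjugates $R'\oplus R^\perp$ to a projection
$P'=e'-U(D\oplus0)U$, and $\ind_T(R,R')=-\ind_T(P',e')$.

The entries of $e'-P'$ are $RDR$, $RDR^\perp$, $R^\perp DR$ and
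$R^\perp DR^\perp$. Since $D[\Pi_t,R]=-([\Pi_t,R]D)^*$, the Leibniz rule shows
that $|P'-e'|_T\lesssim1$. So the induction hypothesis for $W_T$ applies. We
conclude by Lemma~\ref{lem:split}, since
$\Lambda_{W_{S'}}+p_s\Lambda_{W_L}\subseteq\Lambda_W$.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $P$ is the projection onto $\ker M$, then $d_M(\bq)=\ind_S(P,0)$. By
Lemma~\ref{lem:kernel} and Proposition~\ref{prop:finite}, on a compact box
$d_M$ always takes one of the values $\lambda_1(\bq),\dots,\lambda_k(\bq)$,
for fixed $\lambda_i\in\Lambda_W$. Partition the box according to the signs of
the differences $\lambda_i-\lambda_j$, and then into connected components.
This gives finitely many semialgebraic sets. Since $d_M$ is continuous, it
agrees with a single $\lambda_i$ on each of them.
\end{proof}

\section{Subspaces in general position}

Let $\cM$ be a von Neumann algebra with a faithful normal tracial state, and
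let $\cU=\cU(\cM)$ be its algebra of affiliated operators
\cite[Chapter~8]{Lu}. A \emph{subspace} of $\cU^n$ will mean a finitely
generated right submodule. Subspaces correspond to projections in $M_n(\cM)$,
and they are direct summands. Their dimensions obey the rules of linear
algebra and are continuous along increasing sequences. Since $\cU$ is von
Neumann regular, kernels and images are compatible with enlarging $\cM$.

A \emph{formula} over a $\bbQ$-algebra $\mathcal A$ is a finite linear system
$M_1\xi+M_2\eta=0$ with coefficients in $\mathcal A$. In any
$\mathcal A$-module it \emph{defines} the set of those $\xi$ for which a
solution $\eta$ exists. The dimension of this set is
\begin{equation}\label{eq:pp}
\dim\ker(M_1\ M_2)-\dim\ker M_2 .
\end{equation}
Sums, intersections, projections and tensor products of definable subspaces
are definable. An operator is \emph{definable} if its graph is. Sums, products
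and inverses of definable operators are definable, and so are images and
preimages under them. All of these constructions are performed on the
formulas, independently of the module.

A \emph{generic pair} $(a,z)$ consists of a projection $a$ and a normal
element $z$ without eigenvalues, which are $*$-free. In particular $z$ is
invertible in $\cU$. The next lemma is the matrix form of a case of
\cite[Theorem~1.2]{ACSY}. We include a short proof.

\begin{lemma}\label{lem:universal}
If $(a,z)$ is a generic pair and $M$ is a matrix of noncommutative
polynomials, then $\dim\ker M(a,z)$ depends only on $M$ and $\tr a$.
\end{lemma}

\begin{proof}
Let $\cM=\cM_1*\cM_2$, where $\cM_1$ is generated by $a$ and $\cM_2$ by $z$.
Introducing new variables for partial products, we identify the kernel with an
intersection $\ker M_1(a)\cap\ker M_2(z)$. Let $P\in M_n(\cM_1)$ and
$Q\in M_n(\cM_2)$ be the projections onto these two kernels. We claim that
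\begin{equation}\label{eq:max}
\dim(P\wedge Q)=\max_L\bigl(\dim(P\wedge L)+\dim(Q\wedge L)-\dim L\bigr),
\end{equation}
where $L$ runs over the projections in $M_n(\bbC)$. The lemma follows from
this, because $\dim(P\wedge L)$ depends only on $\tr a$, and $\dim(Q\wedge L)$
is a nullity over the field $\bbC(z)$.

The inequality $\ge$ is clear. For the reverse, put $R=P\wedge Q$, let $E$ be
the entrywise trace, and let $L$ be the support of $E(R)$. Then $R\le L$.
Replacing $P$ and $Q$ by $P\wedge L$ and $Q\wedge L$, we may assume $L=1$. We
must show that $R'=P^\perp\wedge Q^\perp$ is zero.

Write $1=\pi_0+\pi_1+\pi_2$ on $L^2(\cM)^n$. Here $\pi_0$ projects onto
$\bbC^n$, and $\pi_i$ projects onto the span of the reduced words ending in
$\cM_i$. Since $\pi_2$ commutes with $P$ and $\pi_1$ commutes with $Q$, we have
$R'\pi_2R=R'\pi_1R=0$. Also $R'R=0$, so $R'\pi_0R=0$. Thus $E(R')E(R)=0$, and
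$R'=0$.
\end{proof}

Given a generic pair, put $V=\cU$, $A=aV$ and $A_i=z^iA$ for $i\in\bbZ$.
Subspaces $X,Y\subseteq V$ are in \emph{general position} if
$\dim(X\cap Y)=\max(0,\dim X+\dim Y-1)$.

\begin{lemma}\label{lem:gp}
Let $X$ and $Y$ be formed by sums and intersections from two disjoint
subfamilies of $(A_i)_{i\in\bbZ}$. Then $X$ and $Y$ are in general position.
\end{lemma}

\begin{proof}
By \eqref{eq:pp} and Lemma~\ref{lem:universal}, we may take $z$ to be a Haar
unitary. The projections $z^iaz^{-i}$ are then free, and hence so are the
projections onto $X$ and $Y$. The proof of \eqref{eq:max} with $n=1$ applies
to any two free projections.
\end{proof}

\begin{lemma}\label{lem:intervals}
Let $(X_i)$ and $(Y_j)$ be finite increasing chains in $V$, with each $X_i$ in
general position with each $Y_j$. Then there are a finite partition of $[0,1]$
into intervals $I$ and a decomposition $V=\bigoplus V_I$, with
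$\dim V_I=|I|$, in which $X_i$ corresponds to $[0,\dim X_i]$ and $Y_j$
corresponds to $[1-\dim Y_j,1]$.
\end{lemma}

\begin{proof}
Add $0$ and $V$ to both chains. Choose a complement $V_{ij}$ to
$(X_{i-1}\cap Y_j)+(X_i\cap Y_{j-1})$ in $X_i\cap Y_j$. By induction,
$X_i\cap Y_j$ is the sum of the $V_{i'j'}$ with $i'\le i$ and $j'\le j$. By
general position, $\dim V_{ij}$ is the length of
\[[\dim X_{i-1},\dim X_i]\cap[1-\dim Y_j,1-\dim Y_{j-1}].\]
These lengths add up to $1$, so the sum is direct.
\end{proof}

We now locate a generic pair in the Hecke algebra of $F$.

\begin{lemma}\label{lem:corner}
Suppose $q_r=q_s\ge1$, and give $\cM=a_s(\cN_{\bq}F)a_s$ its normalized trace.
Then $a=a_sa_t$ and $z=a_sa_ra_s$ form a generic pair with $\tr a=p_t$. For
each formula over $\bbQ\langle a,z\rangle^{\otimes k}$ there are matrices
$M,M'$ over $\bbZ[F^k]$, independent of $\bq$, such that the subspace it
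defines over $\cU(\cM^{\overline\otimes k})$ has dimension
$p_s^{-k}(d_M-d_{M'})$.
\end{lemma}

\begin{proof}
The algebras of $\langle r,s\rangle$ and $\langle s,t\rangle$ are free with
amalgamation over that of $\langle s\rangle$ \cite{CF}, in which $a_s$ is a
minimal projection. So their corners at $a_s$ are free. The projections $a_r$
and $a_s$ are free and have the same trace $p_s\le1/2$. Hence the distribution
of $a_sa_ra_s$ is $(1-p_s)\delta_0$ plus an absolutely continuous measure
\cite[Example~3.6.7]{VDN}. The atom is accounted for by $1-a_s$, so $z$ has no
eigenvalues in $\cM$. For the last assertion, use \eqref{eq:pp}, add equations
saying that $a_s^{\otimes k}$ fixes every variable, and clear denominators.
\end{proof}

\section{Rotations and Jordan blocks}

Let $(a,z)$ be a generic pair in $\cM$ with $\theta=\tr a$ irrational. The
fractional parts $\{\theta\},\dots,\{k\theta\}$ cut $[0,1]$ into $k+1$
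intervals. Let $\vr_k$ be the sum of the squares of their lengths. Then
$\vr_0=1$, and $\vr_k$ decreases strictly to $0$.

\begin{proposition}\label{prop:N}
There is an operator $N\in\cU(\cM\overline\otimes\cM)$, defined by a formula
over $\bbQ\langle a,z\rangle^{\otimes2}$ that does not depend on $\theta$,
such that $\rk N^k=\vr_k$ for all $k$.
\end{proposition}

\begin{proof}
\emph{The chains.} Put $X_1=A$ and
\[X_{n+1}=\begin{cases}A+z^{-1}X_n&\text{if }\{n\theta\}+\theta<1,\\
A\cap z^{-1}X_n&\text{if }\{n\theta\}+\theta>1.\end{cases}\]
Then $X_n$ is formed from the $A_i$ with $i\le0$, and Lemma~\ref{lem:gp} gives
$\dim X_n=\{n\theta\}$. The $X_n$ are totally ordered by inclusion. Indeed,
each is comparable with $A$, and if $X_{n+1}$ and $X_{m+1}$ lie on the same
side of $A$, they are comparable by induction. The same construction for
$A'=(1-a)V$ gives a chain $X'_n$ with $\dim X'_n=1-\{n\theta\}$. It uses a sum
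exactly when the first construction uses an intersection.

\emph{The relation.} Let $H=\cU(\cM\overline\otimes\cM)$ and $Z=z\otimes z$.
Put $H_0=A\otimes A'$ and $H_1=A\otimes V+V\otimes A'$, and consider
\[R=\{(\xi,Z\eta):\ \xi,\eta\in H_1,\ \xi-\eta\in H_0\}\subseteq H^2 .\]
This linear relation is definable, and $\dim R=\dim H_0+\dim H_1=1$. The
preimage of a subspace $Y$ under $R$ is $R^{-1}(Y)=H_0+(H_1\cap Z^{-1}Y)$. We
claim that
\begin{equation}\label{eq:K}
K_k:=\sum_{n=1}^kX_n\otimes X'_n=R^{-k}(0)\qquad\text{and}\qquad
\dim K_k=\frac{1-\vr_k}2 .
\end{equation}
The case $k=1$ is clear. For the inductive step, apply
Lemma~\ref{lem:intervals} to the chains $(z^{-1}X_n)_{n\le k}$ and $(A)$ in the
first factor. Apply it to $(z^{-1}X'_n)_{n\le k}$ and $(A')$ in the second,
with the interval reversed. Subspaces now correspond to subsets of the unit
square, and dimension corresponds to area. In coordinates $(y,y')$,
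\begin{align*}
z^{-1}X_n&\leftrightarrow\{y<\{n\theta\}\},&A&\leftrightarrow\{y>1-\theta\},\\
z^{-1}X'_n&\leftrightarrow\{y'>\{n\theta\}\},&
A'&\leftrightarrow\{y'<1-\theta\}.
\end{align*}
Change coordinates to $x=\{y+\theta\}$ and $x'=\{y'+\theta\}$. By the
recursion, $X_n\otimes X'_n$ corresponds to $\{x<\{n\theta\}<x'\}$ for
$n\le k+1$. In particular $H_0$ corresponds to $\{x<\theta<x'\}$. The space
$H_1\cap Z^{-1}K_k$ corresponds to the set of points such that $x$ and $x'$
lie on the same side of $\theta$, and $x<\{(n+1)\theta\}<x'$ for some
$1\le n\le k$. So $R^{-1}(K_k)$ and $K_{k+1}$ both correspond to the set where
$x<\{n\theta\}<x'$ for some $1\le n\le k+1$. This set has area
$(1-\vr_{k+1})/2$, which proves \eqref{eq:K}.

The inverse relation $R^{-1}$ is obtained from $(zA,zA',z^{-1})$ just as $R$
is obtained from $(A,A',z)$. Thus $L_k:=R^k(0)$ has the same dimension as
$K_k$, and $L_k=\sum_{n=1}^kY_n\otimes Y'_n$. Here $(Y_n)$ and $(Y_n')$ are
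chains with the same dimensions as $(X_n)$ and $(X_n')$, formed from the
spaces $z^iA$ and $z^iA'$, respectively, with $i\ge1$. Apply
Lemma~\ref{lem:intervals} to $(X_n),(Y_n)$ and, with the interval reversed, to
$(X'_n),(Y'_n)$. Now $K_k$ lies in $\{x<x'\}$ and $L_k$ lies in $\{x>x'\}$.
Hence $K_k\cap L_k=0$.

\emph{The operator.} Let $K$ and $L$ be the smallest subspaces containing all
the $K_k$ and all the $L_k$. Each has dimension $1/2$, and
$\dim(K+L)\ge1-\vr_k$ for every $k$. So $H=K\oplus L$. The first projection of
$R\cap K^2$ contains every $K_k$, so it equals $K$. Likewise the second
projection of $R\cap L^2$ equals $L$. Since $\dim R=1$, there are operators
$N_1$ on $K$ and $N_2$ on $L$ with
\[R=\{(\xi+N_2\eta,\ N_1\xi+\eta):\ \xi\in K,\ \eta\in L\}.\]
Then $\ker N_1^k=K_k$ and $\ker N_2^k=L_k$, so $\rk N_i^k=\vr_k/2$. The kernel
of $1+N_i$ lies in the image of every $N_i^k$, so $1+N_i$ is invertible. The
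definable relation $\{(\xi+\eta,\eta):(\xi,\eta)\in R\}$ is therefore the
graph of
\[N_0=N_1(1+N_1)^{-1}\oplus(1+N_2)^{-1}.\]
Take $N=N_0(1-N_0)=N_1(1+N_1)^{-2}\oplus N_2(1+N_2)^{-2}$.
\end{proof}

Let $J_n$ denote the Jordan block $\bbQ[x]/(x^n)$. The next lemma reduces
dimensions of definable subspaces to finite-dimensional linear algebra.

\begin{lemma}\label{lem:jordan}
Let $B\in\cU(\cM)$ satisfy $b_k:=\rk B^k\to0$, and put
$\mu_n=b_{n-1}-2b_n+b_{n+1}$. Then $\mu_n\ge0$ and $\sum n\mu_n=1$. Suppose a
formula over $\bbQ[x_1,\dots,x_l]$ defines a space of dimension
$c(n_1,\dots,n_l)$ in the module $J_{n_1}\otimes\dots\otimes J_{n_l}$. Let
$x_i$ act on $\cU(\cM^{\overline\otimes l})$ by $B$ in the $i$th factor. Then
the formula defines a subspace of dimension
\[\sum_{n_1,\dots,n_l\ge1}c(n_1,\dots,n_l)\,\mu_{n_1}\cdots\mu_{n_l}.\]
\end{lemma}

\begin{proof}
Choose a complement $C_n$ to $\ker B^{n-1}+B\ker B^{n+1}$ in $\ker B^n$. The
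two summands meet in $B\ker B^n$, so $\dim C_n=\mu_n$. Summation by parts
gives $\sum n\mu_n=1$. As in the usual proof of the Jordan form, the sum of
the spaces $B^iC_n$ with $0\le i<n$ is direct, and $B^i$ is injective on $C_n$
for these $i$. Thus $\cU$ contains $B$-invariant subspaces isomorphic to
$\bigoplus_{n\le k}J_n\otimes_{\bbQ}C_n$, whose codimensions tend to $0$. The
codimensions of their $l$th tensor powers also tend to $0$.

Restriction to an invariant subspace of codimension $\epsilon$ changes the
nullity of a matrix with $m$ columns by at most $m\epsilon$. This proves the
assertion for kernels, and the general case follows from \eqref{eq:pp}.
\end{proof}

\begin{lemma}\label{lem:counter}
There are formulas over $\bbQ[x,y]$ that define, in each module
$Y=\bbQ[x,y]/(x^n,y^m)$, a subquotient $E$ and two endomorphisms of $E$, with
the following properties. If $n\ne m$, then $E=0$. If $n=m$, then $E$ is a
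line, and the endomorphisms are multiplication by $n$ and by $2^n$.
\end{lemma}

\begin{proof}
Put $E_1=\ker(x-y)$, $E_0=(E_1\cap xY)+(E_1\cap yY)$ and $E=E_1/E_0$. Let
$d=\max(n,m)-1$ and $\omega=\sum_{i+j=d}x^iy^j$. The elements $x^i\omega$ with
$0\le i<\min(n,m)$ are independent and lie in $E_1$. They form a basis, since
the cokernel of $x-y$ has dimension $\min(n,m)$. If $n\ne m$, then $\omega$
lies in $xY$ or in $yY$, so $E=0$. If $n=m$, then
$E_1\cap xY=E_1\cap yY=xE_1$, so $E$ is spanned by $\omega$.

Consider the two relations between $\xi,\eta\in E_1$ given by the existence of
some $\zeta\in Y$ with, respectively,
\begin{align*}
&(x-2y)\zeta=0,&&\zeta-\xi\in yY,&&\zeta-\eta\in xY;\\
&(x-y)\zeta=y\xi,&&\zeta\in yY,&&\zeta-\eta\in xY.
\end{align*}
Suppose $n=m$, and let $\xi\equiv\gamma\omega$ modulo $E_0$. Each system can
be solved for $\zeta$. Modulo $xY\cap yY$, the solutions are
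\[\zeta\equiv\gamma\sum_{i+j=d}2^jx^iy^j\qquad\text{and}\qquad
\zeta\equiv\gamma\sum_{i+j=d}j\,x^iy^j ,\]
respectively. Comparing coefficients of $y^d$ shows that the relations induce
multiplication by $2^{n-1}$ and by $n-1$ on $E$. Double the first, and add the
identity to the second.
\end{proof}

\section{Kernels for products}

We begin with the small counterexample from the introduction.

\begin{example}\label{ex:golden}
Give every generator the parameter $q=(1+\sqrt5)/2$. Then $p_s=q^{-2}$ and
$\Lambda_{F^4}(q)=\bbZ[q]$. The pair of Lemma~\ref{lem:corner} has
$\theta=q^{-2}$. For this rotation, each new point cuts a longest interval, of
length $q^{-j}$, into pieces of lengths $q^{-j-1}$ and $q^{-j-2}$
\cite[Section~6.4]{K}. So $\vr_{k-1}-\vr_k$ runs through the values
$2q^{-2j-3}$, $j\ge0$, in order and with repetitions. The nonzero numbers
$\mu_n$ for the operator $N$ are therefore $2q^{-2j-4}$, $j\ge0$.

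By Lemma~\ref{lem:jordan}, the subquotient $E$ for two copies of $N$ has
dimension $\sum\mu_n^2=4q^{-6}/\sqrt5$. By Lemma~\ref{lem:corner} there are
matrices $M,M'$ over $\bbZ[F^4]$ with
\[d_M(q)-d_{M'}(q)=\frac{4q^{-14}}{\sqrt5}\notin\bbZ[q].\]
(Here and below we combine matrices by block sums.)
\end{example}

\begin{proof}[Proof of Theorem B]
Part (1) is contained in Proposition~\ref{prop:rational}. The automorphism of
$\bbZ W$ that negates every generator exchanges the traces for $q$ and $1/q$.
So in part (2) we may assume $q>1$. Use the pair of Lemma~\ref{lem:corner},
for which $\theta=1/(1+q)$ is irrational.

Let $B=N\otimes N$, a definable operator over four copies of $\cM$. Then
$\rk B^k=\vr_k^2$, and the multiplicities in Lemma~\ref{lem:jordan} are
\[\nu_n=\vr_{n-1}^2-2\vr_n^2+\vr_{n+1}^2 .\]
By that lemma applied to $N$, the sequence $\vr_k$ is convex. It is also
strictly decreasing, so
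\[\vr_{n-1}^2+\vr_{n+1}^2>\tfrac12(\vr_{n-1}+\vr_{n+1})^2\ge2\vr_n^2 .\]
Thus $0<\nu_n\le1/n$ for every $n\ge1$. The lengths that enter $\vr_k$ have
the form $i\theta+j$ with integers $i,j=O(k)$. Hence $\nu_n$ is the value at
$\theta$ of an integer polynomial of degree at most $4$, with coefficients
$O(n^6)$.

Take the tensor product of four copies of the subquotient $E$ of
Lemma~\ref{lem:counter}. It is a line when the eight block sizes agree in
pairs, with values $n_1,\dots,n_4$, and it is zero otherwise. It carries
definable endomorphisms acting by $n_i$ and by $2^{n_i}$. For $j=0,1$, the
common kernel of
\[n_2-2^j(2^{n_1})^2,\qquad n_3-2^{n_2},\qquad n_4-2^{n_3}\]
is again a quotient of definable subspaces. Evaluate it on eight copies of
$B$. By Lemma~\ref{lem:jordan}, its dimension is
\[\Sigma_j=\sum_{\substack{i\ge2\\ i\equiv j\ (\mathrm{mod}\ 2)}}
\bigl(\nu_{\lfloor i/2\rfloor}\,\nu_{2^i}\,\nu_{2^{2^i}}\,\nu_{h_i}\bigr)^2,
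\qquad\text{where }h_i=2^{2^{2^i}} .\]
By Lemma~\ref{lem:corner}, $\theta^{32}\Sigma_j=d_{M_j}(q)-d_{M'_j}(q)$ for
matrices $M_j,M_j'$ over $\bbZ[F^{32}]$ that do not depend on $q$. It remains
to show that $\Sigma_0$ and $\Sigma_1$ are not both algebraic over
$\bbQ(\theta)=\bbQ(q)$.

Suppose they are. Choose $\Phi_j\in\bbZ[X,Y]$ such that $\Phi_j(\theta,Y)$ is
a nonzero polynomial vanishing at $\Sigma_j$. For $i\equiv j\pmod 2$, the
partial sum of $\Sigma_j$ through the index $i$ is $s_i(\theta)$, where
$s_i\in\bbZ[X]$ has degree at most $32$ and coefficients bounded by
$h_i^{O(1)}$. Moreover,
\[0<\Sigma_j-s_i(\theta)\le1/h_{i+2}.\]
The integer polynomials $G_i(X)=\Phi_j(X,s_i(X))$ have degrees at most some
$\delta$, and their coefficients are bounded by $h_i^{O(1)}$. Since the roots
of $\Phi_j(\theta,Y)$ are isolated, we have $0<|G_i(\theta)|=O(1/h_{i+2})$ for
large $i$. So $G_i$ has a nonconstant irreducible factor $g_i\in\bbZ[X]$ with
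\[0<|g_i(\theta)|=O(h_{i+2}^{-1/\delta}).\]
As $g_i$ divides a polynomial of bounded degree, its coefficients are also
bounded by $h_i^{O(1)}$.

The resultant of $g_i$ and $g_{i+1}$ is an integer of the form
$ug_i+vg_{i+1}$, where $u$ and $v$ are polynomials of bounded degree with
coefficients at most $h_{i+1}^{O(1)}$. Evaluating at $\theta$ bounds it by
$h_{i+1}^{O(1)}h_{i+2}^{-1/\delta}$. This tends to $0$, because
$\log_2h_{i+2}=(\log_2h_{i+1})^2$. Hence the resultant vanishes, and
$g_{i+1}=\pm g_i$, for all large $i$. This contradicts
$0<|g_i(\theta)|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
In a right-angled Coxeter group that is not virtually abelian, some generator
$r$ fails to commute with two others, $s$ and $t$. These three generate either
$F$ or $\bbZ_2*\bbZ_2*\bbZ_2$. So we may assume that $W$ is a product of two
such groups. In each factor set $q_r=q_s=1$ and let $\theta=p_t$ vary. We
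obtain a generic pair with $\tr a=\theta$: for $F$ use
Lemma~\ref{lem:corner}, and for the free product take $a=a_t$ and $z=rs$. In
both cases $a$, $z$ and $z^*$ lie in the rational group algebra.

Let $\theta<1/2$ and $\epsilon=1-2\theta$. Put $Y=(1-a)V\cong V/A$, and
consider the maps $\alpha=(1-a)z^{-1}a$ and $\beta=(1-a)za$ from $A$ to $Y$.
Both are injective by Lemma~\ref{lem:gp}. Let $\sigma=\beta\alpha^{-1}$, a
partially defined injection of $Y$, and let $D_k$ be the domain of $\sigma^k$.
The preimages of the $D_k$ in $V$ satisfy
\[\tilde D_0=V,\qquad \tilde D_{k+1}=A+z^{-1}(A\cap z^{-1}\tilde D_k).\]
So Lemma~\ref{lem:gp} gives $\dim D_k=\max(0,1-\theta-k\epsilon)$.

Choose a complement $C_k$ to $D_k+\sigma D_k$ in $D_{k-1}$. Since
$D_k\cap\sigma D_k=\sigma D_{k+1}$, we have
\[\dim C_k=\dim D_{k-1}-2\dim D_k+\dim D_{k+1}.\]
By downward induction, $Y$ is the sum of the spaces $\sigma^iC_k$ with
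$0\le i<k$, and $D_1$ is the sum of those with $i<k-1$. Counting dimensions
shows that these sums are direct. Thus $(\alpha,\beta)$ is isomorphic to
$\bigoplus_k\cP_k\otimes C_k$. Here $\cP_k$ is the Kronecker module given by
multiplication by $1$ and by $x$, from polynomials of degree less than $k-1$
to polynomials of degree less than $k$. Recall that
$\dim\operatorname{Hom}(\cP_k,\cP_l)=\max(0,l-k+1)$.

Use primes for the second factor of $W$. The equations
\[(\alpha^*\otimes1)f_1=(1\otimes\alpha')f_0,\qquad
(\beta^*\otimes1)f_1=(1\otimes\beta')f_0,\]
for $f_0\in A\otimes A'$ and $f_1\in Y\otimes Y'$, define a subspace by a
formula independent of $\theta$ and $\theta'$. The adjoint pair
$(\alpha^*,\beta^*)$ decomposes into the transposes of the $\cP_k$, so this
subspace has dimension
\[\sum_{k,l}\max(0,l-k+1)\,\dim C_k\,\dim C'_l .\]
For $n\ge2$, consider the open rectangle where
\[n<\frac{1-\theta}{\epsilon}<n+1\qquad\text{and}\qquad
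n-1<\frac{1-\theta'}{\epsilon'}<n .\]
There only $C_n,C_{n+1},C'_{n-1},C'_n$ are nonzero, and the dimension equals
\[\dim C_n\,\dim C'_n=
\bigl(n-(2n+1)\theta\bigr)\bigl((2n-3)\theta'-n+2\bigr).\]
These polynomials are distinct, and the rectangles converge to $(1/2,1/2)$.

Up to a constant factor, the dimension is $d_M-d_{M'}$ for two fixed matrices
over $\bbZ W$. If finitely many elements of $\Lambda_W$ sufficed for both near
$\bq=(1,\dots,1)$, the dimension would always be one of finitely many
polynomials in $(\theta,\theta')$ near $(1/2,1/2)$. An open rectangle is not a
finite union of proper algebraic subsets, so this finite list would contain
the displayed polynomial for every large $n$. This is a contradiction.
\end{proof}

\end{document}
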